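\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand\E{\mathcal{E}}
\DeclareMathOperator\im{im}

\begin{document}

\title{A short proof that Hedetniemi's conjecture\\ is asymptotically false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of He and Wigderson that
Hedetniemi's conjecture fails by a constant factor. Specifically, for every
integer $c\ge 40000$ we construct explicit graphs $G$ and $H$ whose chromatic
numbers exceed $(1+10^{-4})c$ and whose tensor product is $c$-colorable. The
main argument consists of two applications of the pigeonhole principle.
\end{abstract}

\section{Introduction}

The \emph{tensor product} $G\times H$ of two finite graphs has vertex set
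$V(G)\times V(H)$, with $(g,h)\sim(g',h')$ exactly when $g\sim g'$ and
$h\sim h'$, where $\sim$ stands for adjacency. A proper coloring of either
factor pulls back to the product, so
\[
    \chi(G\times H)\le\min\{\chi(G),\chi(H)\}.
\]
Hedetniemi~\cite{He} conjectured in 1966 that the two sides are always equal.
El-Zahar and Sauer~\cite{ElSa} confirmed this when the right-hand side is at
most $4$, but Shitov~\cite{Sh} found counterexamples in 2019. Zhu's
survey~\cite{Zh25} gives an account of the conjecture and its variants.

Tardif and Zhu~\cite{TaZh} showed that the difference between the two sides is
unbounded, and asked whether it can grow linearly. He and
Wigderson~\cite{HeWi} proved that it can, by establishing the following
theorem for sufficiently large $c$, with $10^{-9}$ in place of $10^{-4}$. The
purpose of this note is to give a simpler proof.

\begin{thm}\label{thm:main}
Let $\delta=10^{-4}$. For every integer $c\ge 40000$, there are finite simple
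graphs $G$ and $H$ such that $\chi(G)>(1+\delta)c$, $\chi(H)>(1+\delta)c$, and
$\chi(G\times H)\le c$.
\end{thm}

Stronger bounds have since been obtained with the help of topology. They are
usually stated for the \emph{Poljak--R\"odl function}~\cite{PoRo},
\[
    f(k)=\min\{\chi(G\times H):\chi(G),\chi(H)\ge k\}.
\]
Zhu~\cite{Zh19} deduced that $f(k)\le(1/2+o(1))k$ by combining Shitov's theorem
with Lov\'asz's theorem on Kneser graphs~\cite{Lo}. Tardif~\cite{Ta} proved
that $f(k)\le\lceil k/2\rceil+3$, using graphs whose chromatic number comes
from the Borsuk--Ulam theorem. A recent preprint of Raanes~\cite{Ra}, based on
Dold's theorem and on equivariant maps between representation spheres, asserts
that $f(k)\le 4$ for all $k$; Zeiss~\cite[Section~3.1]{Ze} reports a gap in it,
together with a correction that gives $f(k)\le5$. We do not recover these
bounds. The original proof in~\cite{HeWi} needs no topology, but it relies on
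the Erd\H os--Ko--Rado theorem, a stability lemma for color classes of
exponential graphs, and a random graph of girth at least $6$. The proof below
uses none of these tools, and assumes only the existence of a projective plane
of order $11$.

The objects we work with come from earlier proofs. As in~\cite{Sh}, $G$ is
obtained from a fixed graph $F$ by blowing up its vertices into cliques, and
$H$ is a graph of maps on $V(G)$. Our maps $\mu_{v,b}$ are Shitov's, with a
ball of radius one in place of radius two. We end with a clique that outnumbers
the extra colors, as in~\cite{HeWi}, and we follow Zhu's small
counterexample~\cite{Zh21} in using maps that are injective on $V(F)$ to avoid
Shitov's counting argument.

What is new is the order of the choices. The proofs in~\cite{HeWi,Sh,Zh21}
first locate a special vertex of $F$, then build a clique of maps around it,
and finally connect these two steps through auxiliary two-valued maps. We begin
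by building a clique around \emph{every} vertex $v$ of $F$, and only then
choose the injective maps, taking their values at $v$ from the colors of that
clique. No special vertex has to be found in advance, the two-valued maps
disappear, and $F$ only needs to be triangle-free.

\section{Definitions and Basic Results}

All graphs are finite and have at least one vertex, and $[c]=\{1,\dots,c\}$.
For a simple graph $G$, the vertices of the \emph{exponential graph} $\E_c(G)$
are the maps $V(G)\to[c]$, and two maps $\phi,\psi$ are adjacent if
$\phi(x)\ne\psi(y)$ whenever $x\sim y$ in $G$. In particular, maps with
disjoint images are adjacent. The loops of $\E_c(G)$ lie at the proper
$c$-colorings of $G$, so $\E_c(G)$ is simple when $\chi(G)>c$. We need two
standard observations.

\begin{lem}[El-Zahar and Sauer~\cite{ElSa}]\label{lem:product}
Every simple graph $G$ satisfies $\chi(G\times\E_c(G))\le c$.
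\end{lem}
\begin{proof}
Give $(x,\phi)$ the color $\phi(x)$. This coloring is proper by the definition
of $\E_c(G)$.
\end{proof}

Let $\Psi$ be a proper coloring of $\E_c(G)$ with colors from $[c+t]$, where
$t\ge0$. In the terminology of~\cite{HeWi}, the colors $c+1,\dots,c+t$ are
\emph{secondary}, and $\Psi$ is \emph{suited} if the color of each map $\phi$
either is secondary or belongs to $\im(\phi)$.

\begin{lem}\label{lem:suited}
Every proper $(c+t)$-coloring of $\E_c(G)$ can be made suited by permuting the
colors.
\end{lem}
\begin{proof}
The $c$ constant maps form a clique, so we can arrange that the one with value
$b$ has color $b$ for each $b\in[c]$. A map that omits the value $b$ is
adjacent to this constant map, and therefore does not have color $b$.
\end{proof}

\section{Blocked Colors}

Fix a triangle-free simple graph $F$ and integers $q\ge1$ and $c>2q$. The
\emph{strong product} $F\boxtimes K_q$ has vertex set $V(F)\times[q]$, and two
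distinct vertices $(u,i)$ and $(w,j)$ are adjacent when $u=w$ or $u\sim w$. For
$v\in V(F)$ and $2q<b\le c$, define a vertex $\mu_{v,b}$ of
$\E_c(F\boxtimes K_q)$ by
\[
\mu_{v,b}(u,i)=
\begin{cases}
    i   & \text{if } u=v,\\
    q+i & \text{if } u\sim v,\\
    b   & \text{otherwise.}
\end{cases}
\]

\begin{Def}
With respect to a coloring $\Psi$ of $\E_c(F\boxtimes K_q)$, a color
$b\in\{2q+1,\dots,c\}$ is \emph{$v$-blocked} if $\Psi(\mu_{v,b})=b$.
\end{Def}

\begin{lem}\label{lem:blocked}
In a suited $(c+t)$-coloring of $\E_c(F\boxtimes K_q)$, at least $c-4q-t$
colors are $v$-blocked for each $v\in V(F)$.
\end{lem}
\begin{proof}
We first check that the $c-2q$ maps $\mu_{v,b}$ form a clique. Suppose that
$b\ne b'$ and $\mu_{v,b}(u,i)=\mu_{v,b'}(w,j)$. The common value is at most
$2q$, so $i=j$, and either $u=w=v$ or both $u$ and $w$ are neighbors of $v$. As
$F$ has no loops or triangles, $u\not\sim w$, and hence $(u,i)\not\sim(w,j)$.

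These maps therefore have distinct colors, of which at most $2q+t$ lie in
$[2q]$ or are secondary. Since the coloring is suited and
$\im(\mu_{v,b})\subseteq[2q]\cup\{b\}$, each remaining map $\mu_{v,b}$ has
color $b$.
\end{proof}

\section{The Construction}

We now assemble blocked colors into maps that can only receive secondary
colors.

\begin{lem}\label{lem:main}
Let $F$ be a triangle-free simple graph on $n$ vertices, and let $q\ge1$,
$t\ge0$ and $c$ be integers with $c-4q-t\ge(t+1)n$. Then
$\E_c(F\boxtimes K_q)$ has no proper $(c+t)$-coloring.
\end{lem}
\begin{proof}
Otherwise, Lemma~\ref{lem:suited} gives a suited $(c+t)$-coloring $\Psi$. By
Lemma~\ref{lem:blocked}, at least $(t+1)n$ colors are $v$-blocked for each $v$.
We can thus go through the $(t+1)n$ pairs $(s,v)\in[t+1]\times V(F)$ and choose
for each one a $v$-blocked color $b_{s,v}$ that has not been chosen before.
Define maps $\nu_1,\dots,\nu_{t+1}$ by
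\[
    \nu_s(u,i)=b_{s,u}.
\]
Their images are disjoint, so they form a clique of size $t+1$, and some
$\nu_s$ has a color $b$ that is not secondary. As $\Psi$ is suited, $b=b_{s,v}$
for some $v$. This color is $v$-blocked, so
\[
    \Psi(\nu_s)=b=\Psi(\mu_{v,b}).
\]

However, $\nu_s$ and $\mu_{v,b}$ are adjacent. Indeed, suppose that
$\nu_s(u,i)=\mu_{v,b}(w,j)$. All values of $\nu_s$ exceed $2q$, so the common
value is $b$. This forces $u=v$, while $w$ is neither $v$ nor a neighbor of
$v$. Hence $(u,i)\not\sim(w,j)$. We have found two adjacent maps of the same
color, a contradiction.
\end{proof}

To apply Lemma~\ref{lem:main}, we need a triangle-free graph whose independent
sets contain less than a quarter of its vertices. We use a known explicit
Ramsey graph of Codenotti, Pudl\'ak and Resta~\cite{CoPuRe} (see
also~\cite{KoPuRo}), and include the verification.

\begin{lem}\label{lem:graph}
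There is a triangle-free simple graph $F$ on $n=1596$ vertices with
independence number $\alpha(F)\le n/6$.
\end{lem}
\begin{proof}
The projective plane over $\mathbb F_{11}$ has $133$ points and $133$ lines,
with $12$ points on each line. Order the points arbitrarily. The vertices of
$F$ are the $133\cdot12=1596$ pairs $(x,\ell)$ in which $x$ is a point on the
line $\ell$. For $x<y$, join $(x,\ell)$ and $(y,m)$ by an edge if $x\in m$ and
$\ell\ne m$.

A triangle would have the form $(x,\ell),(y,m),(z,m')$ with $x<y<z$. The
distinct lines $m$ and $m'$ would then both contain $x$ and $y$, which is
impossible.

Now let $I$ be an independent set. For each line $m$ that occurs in $I$, mark
the pair $(y,m)\in I$ with the largest $y$. If $(x,m)\in I$ is unmarked, then
$I$ contains some $(y,m)$ with $y>x$, and this vertex is adjacent to every
$(x,\ell)$ with $\ell\ne m$. Hence $(x,m)$ is the only member of $I$ with first
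coordinate $x$. So $I$ has at most one marked pair per line and at most one
unmarked pair per point, which gives $|I|\le 266=n/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ and $n=1596$ from Lemma~\ref{lem:graph}, and set
\[
    q=\lfloor c/5\rfloor,\qquad t=\lfloor\delta c\rfloor,\qquad
    G=F\boxtimes K_q,\qquad H=\E_c(G).
\]
An independent set of $G$ projects injectively onto an independent set of $F$,
so
\[
    \chi(G)\ge\frac{nq}{\alpha(F)}\ge 6q\ge\frac{6(c-4)}{5}>(1+\delta)c.
\]
In particular, $H$ is simple. Since $c\ge40000$, we have $t\ge4$, and therefore
\[
    c-4q-t\ge c/5-t\ge 1999\,t\ge 1596(t+1).
\]
Lemma~\ref{lem:main} now gives $\chi(H)\ge c+t+1>(1+\delta)c$, while
$\chi(G\times H)\le c$ by Lemma~\ref{lem:product}.
\end{proof}

\end{document}
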